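\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\numberwithin{equation}{section}

\title{A spectral theorem for augmented eigenfunctions.\\ Finite interval}
\author{Claude}
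\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith and Fokas showed that the unified transform diagonalises, up to a remainder, the spatial operator of a well-posed initial-boundary value problem (IBVP) on an interval. We determine when such a diagonalisation can be achieved with both transforms bounded on $L^2$. For two-point operators of any order $n\geq2$, with integrable coefficients and arbitrary boundary conditions, this is possible if and only if Birkhoff's regularity polynomial is not identically zero. If such an operator is irregular then, apart from finitely many eigenvalues, one scalar transform suffices. It obeys a two-sided Plancherel inequality, it maps onto a quotient of Hardy spaces, and it turns the operator into multiplication by $\lambda^n$. It follows that these operators are determined up to similarity by their eigenvalues and Jordan blocks. For the degenerate irregular problems of Smith and Fokas which fail the criterion, we obtain an analogous model on smooth compatible data.
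\end{abstract}

\subsubsection*{AMS MSC2020} 34L10 (primary), 35G16, 35P10, 47A45, 47A60 (secondary).

\section{Introduction}

The spectral theorem says three things about the transform attached to a self-adjoint operator: it preserves the norm, its range is known, and it converts bounded functions of the operator into multiplications. Under irregular boundary conditions eigenfunction expansions cannot play this role, as they may diverge even for polynomials~\cite{Jac}. Smith and Fokas~\cite{FS} found a substitute in the unified transform. Their main theorem~\cite[theorem~4.1]{FS} concerns $(-i\d/\d x)^n$ with the boundary conditions of a well-posed IBVP. It states that the transform is injective on smooth functions and diagonalises the operator up to a remainder, which is annihilated by the inverse transform, if necessary after division by the eigenvalue. Functionals of this kind are called \emph{augmented eigenfunctions}. Aitzhan, Bhandari and Smith~\cite{ABS} extended the theory, under a decay assumption, to piecewise constant coefficients and networks; see also~\cite{Smi}.

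These results are pointwise identities for sufficiently regular data. Our purpose is to supply a norm equivalence, a description of the range and a functional calculus, and to find the exact class of operators for which a bounded diagonalisation exists. We allow variable coefficients and do not assume that any IBVP is well-posed.

Two problems for the linearized KdV equation illustrate the results. In both,
\[
q_t+q_{xxx}=0,\qquad q(x,0)=f(x),\qquad q(1,t)=q_x(1,t)=0,
\]
for $0<x<1$ and $t>0$. The third boundary condition is
\[
\textbf{Problem A:}\quad q_x(0,t)=0,\qquad\qquad
\textbf{Problem B:}\quad q_x(0,t)=q_{xx}(1,t).
\]
We shall see that problem~A has a full spectral theorem in $L^2$. No bounded transform pair diagonalises problem~B, but it has a spectral theorem on smooth compatible data.

In general, let $n\geq2$, $D=-i\d/\d x$ and
\[
\ell y=D^ny+\sum_{k=0}^{n-2}p_kD^ky,\qquad p_k\in L^1(0,1).
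\]
Any $n$ independent two-point boundary conditions can be written~\cite{Nai} as
\[
B_jy=b_jD^{k_j}y(0)+\beta_jD^{k_j}y(1)+\text{terms of lower order}=0,\qquad 0\leq k_j\leq n-1,
\]
where the pairs $(b_j,\beta_j)$ having a common order $k_j$ are linearly independent. All coefficients may be complex. The operator $S$ acts by $\ell$ in $L^2=L^2(0,1)$, on the domain $\cD(S)$ of all $y\in W^{n,1}$ with $\ell y\in L^2$ and $B_1y=\dots=B_ny=0$. We write $R(z)=(S-z)^{-1}$.

Let $\cU$ be the set of $n$th roots of unity and $\alpha=e^{2\pi i/n}$. For $\om\in\cU$ define the columns $\bb_\om=(b_j\om^{k_j})_j$ and $\bbeta_\om=(\beta_j\om^{k_j})_j$. For $I\subset\cU$, let $\theta(I)$ be the determinant whose column $\om$ is $\bb_\om$ if $\om\in I$ and $\bbeta_\om$ otherwise. Put $J_0=\{\om:\Im\om>0\}$ and $J=J_0\cup\{1\}$. \emph{Birkhoff's polynomial} is
\[
\Pi(s)=\begin{cases}\theta(J)+s\,\theta(J_0)&n\text{ odd},\\
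s^{-1}\theta(J)+\theta(J_0)+\theta(J\cup\{-1\})+s\,\theta(J_0\cup\{-1\})&n\text{ even}.\end{cases}
\]
Multiplying row $j$ by $\alpha^{k_j}$ shows that $|\theta(\alpha I)|=|\theta(I)|$. Thus there are three cases:
\begin{itemize}
\item $\Pi$ has at least two nonzero coefficients; this is Birkhoff \emph{regularity};
\item $\Pi$ has exactly one nonzero coefficient; we then call $S$ \emph{semiregular};
\item $\Pi\equiv0$.
\end{itemize}

\subsubsection*{Transform pair}

Let $S$ be semiregular. The reflection $x\mapsto1-x$, accompanied by $S\mapsto(-1)^nS$, preserves the three classes and replaces $\theta(I)$ by $\pm\theta(\cU\setminus I)$. So we may assume that $\theta(J_0)\neq0$. After renumbering the $B_j$, the minor obtained from $\theta(J_0)$ by deleting the last row and the column $\om=1$ is nonzero. We then call $S$ \emph{oriented}.

Put $\sigma=\pi/n$ for odd $n$ and $\sigma=2\pi/n$ for even $n$. For $L>0$ let
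\[
\Sigma=\{Le^{i\sigma/2}+\mu:0<\arg\mu<\sigma\},\qquad\Gamma=\partial\Sigma,\qquad\Omega=\{\la^n:\la\in\Sigma\},
\]
with $\Sigma$ to the left of $\Gamma$. The map $\la\mapsto\la^n$ is injective on $\overline\Sigma$, and $\overline\Omega$ does not meet $[0,\infty)$. Define
\[
A_\la y=\frac1n\sum_{k=0}^{n-1}\la^{-k}D^ky(0),\qquad P_y(\la)=\frac{i}{2\pi}n\la^{n-1}A_\la y,
\]
so that $P_y$ is a polynomial of degree less than $n$. Define $u_\la$ and $\delta$ by
\begin{equation}\label{eq:u}
\ell u_\la=\la^nu_\la,\quad B_1u_\la=\dots=B_{n-1}u_\la=0,\quad A_\la u_\la=1;\qquad\delta(\la)=\la^{-k_n}B_nu_\la.
\end{equation}
Our transform pair is
\begin{equation}\label{eq:pair}
(Ff)(\la)=F_\la f=P_{R(\la^n)f}(\la),\qquad\qquad\cI g=\int_\Gamma g(\la)u_\la\d\la.
\end{equation}
For $\ell=D^n$, the functional $F_\la$ is the functional $F^+_\la$ of~\cite{FS}; see section~\ref{sec:method}. Since $R(z)Sf=f+zR(z)f$, we have the augmented eigenfunction equation
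\begin{equation}\label{eq:aug}
F_\la(Sf)=\la^nF_\la f+P_f(\la),\qquad f\in\cD(S).
\end{equation}

By lemma~\ref{lem:comp} below, we can fix a large $L$ such that \eqref{eq:u} is uniquely solvable on $\overline\Sigma$, only finitely many eigenvalues lie outside $\Omega$, and none lies on $\partial\Omega$. Let $Q_0$ be the finite rank Riesz projection for the eigenvalues outside $\Omega$. Let $H_1=\ker Q_0$, and let $S_1$ be the part of $S$ in $H_1$. We denote the Hardy space of $\Sigma$ by $E^2\subset L^2(\Gamma)$ and put $\cH=\delta^{-1}E^2$.

\subsubsection*{Spectral representation}

The next definition is a Hilbert space version of the spectral representations of~\cite{FS}. It places no restriction on the form of the transforms.

\begin{defn}\label{def:stable}
A \emph{stable spectral representation} of $S$ consists of a measure space $\Lambda$, a measurable function $z:\Lambda\to\C$, bounded operators $F:L^2\to L^2(\Lambda)$ and $\cI:L^2(\Lambda)\to L^2$ with $\cI F=\Id$, and a continuous path $Y$ tending to infinity and disjoint from the closure of $z(\Lambda)$, such that
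\begin{equation}\label{eq:stable}
\cI\left(\frac{FSf-zFf}{z-\zeta}\right)=0\qquad\text{for all }f\in\cD(S),\ \zeta\in Y.
\end{equation}
\end{defn}

The quotient equals $(z-\zeta)^{-1}F(S-\zeta)f-Ff$, so it lies in $L^2(\Lambda)$. For $z=\la^n$ and $\zeta=0$, equation~\eqref{eq:stable} is the condition defining type~II augmented eigenfunctions in~\cite{FS}. One value of $\zeta$ would be too few here, because Cauchy's formula on a small circle about $\zeta$ would then give a representation of every operator with nonempty resolvent set.

\subsubsection*{Diagonalisation of the operator}

\begin{thm}\label{thm:crit}
The operator $S$ has a stable spectral representation if and only if $\Pi\not\equiv0$.
\end{thm}

In the regular case the representation comes from the classical Riesz basis theorem. In the semiregular case it comes from the pair~\eqref{eq:pair}, for which much more is true. We write $\asymp$ for two-sided estimates with constants depending only on $S$ and $L$.

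\begin{thm}\label{thm:model}
Let $S$ be semiregular and oriented.
\begin{enumerate}
\item[(i)] The operators $F:L^2\to\cH\subset L^2(\Gamma)$ and $\cI:L^2(\Gamma)\to L^2$ are bounded, $\cI$ annihilates $E^2$, and $\cI F=\Id-Q_0$.
\item[(ii)] $F$ induces an isomorphism of $H_1$ onto $\cH/E^2$, whose inverse is induced by $\cI$. For $f\in H_1$,
\[
\|f\|^2\asymp\int_\Gamma|F_\la f|^2\,|\mathrm d\la|\asymp\dist(Ff,E^2)^2.
\]
\item[(iii)] For $\zeta\notin\overline\Omega$, this isomorphism carries $(S_1-\zeta)^{-1}$ to multiplication by $(\la^n-\zeta)^{-1}$. The formula $\phi(S_1)f=\cI(\phi(\la^n)Ff)$ defines a bounded unital homomorphism on $H^\infty(\Omega)$.
\end{enumerate}
\end{thm}

Two operators have the \emph{same Jordan data} if they have the same eigenvalues, with Jordan blocks of the same sizes. They are \emph{similar} if $S'=WSW^{-1}$ with $W$ and $W^{-1}$ bounded.

\begin{thm}\label{thm:sim}
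\begin{enumerate}
\item[(i)] Two semiregular operators of the same order are similar if and only if they have the same Jordan data. For odd order it suffices to assume that both have $\Pi\not\equiv0$.
\item[(ii)] Let $S$ be semiregular and oriented, with $n\geq3$. Then $\|\phi(S_1)\|\asymp\inf\|\psi\|_\infty$, where $\psi\in H^\infty(\Omega)$ agrees with $\phi$ at the eigenvalues of $S_1$, counted with algebraic multiplicity. Every bounded operator on $H_1$ commuting with $S_1^{-1}$ has the form $\phi(S_1)$.
\end{enumerate}
\end{thm}

Finally, let $\ell=D^n$. Define $\theta_\la(I)$ in the same way as $\theta(I)$, but keeping the lower order terms: the columns are the polynomials in $1/\la$ given by
\[
\big(\la^{-k_j}B_je^{i\om\la x}\big)_j=\bb_\om(\la)+e^{i\om\la}\bbeta_\om(\la).
\]
The operator is \emph{Stone regular} if $\theta_\la(I)\not\equiv0$ whenever $I$ consists of $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ consecutive roots. For such operators, series expansions of smooth compatible data are classical; see the survey in~\cite{Min}. By lemma~\ref{lem:source}, every other operator with the decay property used in~\cite{FS} satisfies, up to reflection,
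\begin{equation}\label{eq:degen}
n\text{ is odd},\qquad\theta_\la(J_0)\not\equiv0,\qquad\theta_\la(J)\equiv0.
\end{equation}

\begin{thm}\label{thm:smooth}
Let $\ell=D^n$ and assume~\eqref{eq:degen}. After renumbering the $B_j$ and replacing $\Sigma$ by the domain~\eqref{eq:log}, the following holds. Let $\cO$ be the space of functions analytic in $\Sigma$, continuous on $\overline\Sigma$ and of polynomial growth, and let $\cO_0$ consist of those which decay faster than every power. Then $\cI$ induces a linear bijection
\[
\delta^{-1}\cO_0/\cO_0\longrightarrow H_1\cap\bigcap_{m\geq1}\cD(S^m).
\]
Moreover, $S\cI g=\cI(\la^ng)$ and $F\cI g-g\in\cO$ for all $g\in\delta^{-1}\cO_0$.
\end{thm}

\begin{rmk}
Odd order conditions with a nonzero regularity determinant are the half-regular conditions of Minkin and Shuster~\cite{MS}. Our resolvent formula is a variant of those of Birkhoff and Minkin~\cite{Nai,Min}. Lemma~\ref{lem:lower} is a quantitative form, uniform up to the real axis, of Minkin's theorem~\cite{Min} that minimal resolvent growth forces a regularity determinant to be nonzero, and it uses his spanning argument. For dissipative operators, such as that of~\cite[problem~2]{FS}, a Hardy space model is provided by the theory of Sz.-Nagy and Foia\c{s}~\cite{SNF}. Models up to similarity in Hardy spaces of other domains were developed by Yakubovich~\cite{Yak}, for perturbations of self-adjoint operators. Theorem~\ref{thm:model} is a model of that kind, for irregular boundary conditions and without dissipativity.
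\end{rmk}

\section{Validity of the transform pair}

We first compute the examples, and then prove parts (i) and (ii) of theorem~\ref{thm:model}.

\subsection{Linearized KdV}

Here $\ell=D^3$ and the equation is $q_t=iSq$. For problem~A, take $B_1y=Dy(0)$, $B_2y=y(1)$ and $B_3y=Dy(1)$. Then $\Pi(s)=(\alpha-1)s$, so $S$ is semiregular. It is oriented, and
\begin{align*}
u_\la(x)&=e^{i\la x}+\frac{(\alpha^2e^{i\la}-e^{i\alpha^2\la})e^{i\alpha\la x}+(e^{i\alpha\la}-\alpha e^{i\la})e^{i\alpha^2\la x}}{\alpha e^{i\alpha^2\la}-\alpha^2e^{i\alpha\la}},\\
\delta(\la)&=(\alpha-1)\frac{e^{-i\la}+\alpha^2e^{-i\alpha\la}+\alpha e^{-i\alpha^2\la}}{e^{i\alpha^2\la}-\alpha e^{i\alpha\la}}.
\end{align*}
Both functions are bounded in $\Sigma$, and $|\delta|$ is bounded below on $\Gamma$. These are the properties on which the general proof rests.

For problem~B, take the forms $y(1)$, $Dy(1)$ and $D^2y(1)+iDy(0)$. Every $b_j$ is zero, so $\Pi\equiv0$. However, $\theta_\la(J_0)=i(\alpha-1)/\la$ and $\theta_\la(J)\equiv0$, so theorem~\ref{thm:smooth} applies.

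\subsection{General}

\subsubsection*{The resolvent}

Let $y_1,\dots,y_n$ be the solutions of $\ell y=zy$ for which $(D^{k-1}y_l(0))_{k,l}$ is the identity matrix, and put $\Delta(z)=\det(B_jy_l)$. The $y_l$, their first $n-1$ derivatives and $\Delta$ are entire in $z$ and are $O(\exp(C|z|^{1/n}))$. The spectrum of $S$ is the zero set of $\Delta$ and consists of eigenvalues. If $\Delta\not\equiv0$, the orders of its zeros are the algebraic multiplicities~\cite{Nai}.

Given $\la\neq0$, choose $I\subset\cU$ such that $\Im(\om\la)\geq0$ for $\om\in I$ and $\Im(\om\la)\leq0$ otherwise. For $0\leq\arg\la\leq\sigma$ we take $I=J$. Put
\[
e_\om(x)=\begin{cases}e^{i\om\la x}&\om\in I,\\e^{i\om\la(x-1)}&\om\notin I,\end{cases}\qquad
\hat f_\om(\la)=\int_0^1e_\om(1-x)f(x)\d x,
\]
so that $|e_\om|\leq1$, and
\[
G_\la f(x)=\frac{i}{n\la^{n-1}}\bigg(\sum_{\om\in I}\om\int_0^xe^{i\om\la(x-t)}f(t)\d t-\sum_{\om\notin I}\om\int_x^1e^{i\om\la(x-t)}f(t)\d t\bigg).
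\]
Then $(D^n-\la^n)G_\la f=f$. For $k<n$, applying $D^k$ to $G_\la f$ multiplies the term $\om$ by $(\om\la)^k$. Give $C^{n-1}[0,1]$ the norm $\|y\|_\la=\max_{k<n}|\la|^{-k}\|D^ky\|_\infty$, and let $V=\ell-D^n$. For $|\la|\geq1$,
\[
\|G_\la f\|_\la\leq|\la|^{1-n}\|f\|_1,\qquad\|Vy\|_1\leq C|\la|^{n-2}\|y\|_\la.
\]
Hence $T_\la=(\Id+G_\la V)^{-1}=\Id+O(1/\la)$ in this norm for large $\la$. For $f\in L^1$, the solutions of $(\ell-\la^n)y=f$ are exactly
\begin{equation}\label{eq:gen}
y=T_\la\Big(G_\la f+\sum_\om\xi_\om e_\om\Big),\qquad\xi\in\C^n.
\end{equation}

The vector form $B^\la=(\la^{-k_j}B_j)_j$ is uniformly bounded with respect to $\|\cdot\|_\la$. Let $M(\la)$ be the matrix with columns $B^\la T_\la e_\om$. Then
\begin{equation}\label{eq:MN}
M=M_0+O(1/\la),\qquad n\la^{n-1}B^\la T_\la G_\la f=N\hat f(\la)+O(\|f\|_1/|\la|).
\end{equation}
Here $M_0$ has columns $e_\om(0)\bb_\om+e_\om(1)\bbeta_\om$, while $N$ has columns $i\om\bbeta_\om$ for $\om\in I$ and $-i\om\bb_\om$ for $\om\notin I$. The point $\la^n$ lies in the resolvent set exactly when $\det M\neq0$. In that case $R(\la^n)f$ is given by~\eqref{eq:gen} with
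\begin{equation}\label{eq:xi}
\xi=-M^{-1}B^\la T_\la G_\la f.
\end{equation}

The number $|\det M_0|$ does not depend on the choice of $I$ and is unchanged by $\la\mapsto\alpha\la$. If $|\arg\la|\leq\sigma/2$ and $\om$ is not real, then $\Im(\om\la)$ has the sign of $\Im\om$ and modulus at least $c|\la|$. Expanding in the columns $\om=\pm1$ therefore gives
\begin{equation}\label{eq:det}
|\det M_0(\la)|=\kappa(\la)\,|\Pi(e^{i\la})|+O(e^{-c|\la|}),\qquad
\kappa(\la)=\begin{cases}\min(1,e^{\Im\la})&n\text{ odd},\\e^{-|\Im\la|}&n\text{ even}.\end{cases}
\end{equation}
For odd $n$ the same formula holds when $|\arg(-\la)|\leq\sigma/2$, with $\Pi$ replaced by $\Pi^-(s)=\theta(\bar J)+s\,\theta(\bar J_0)$, the bar denoting complex conjugation. Corresponding coefficients of $\Pi$ and $\Pi^-$ have equal moduli. These sectors cover all values of $\la^n$, so we obtain the following lemma.

\begin{lem}\label{lem:det}
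The following hold uniformly as $\la\to\infty$.
\begin{enumerate}
\item[(i)] If $\Pi\equiv0$, then $\det M(\la)\to0$.
\item[(ii)] Let $S$ be semiregular and oriented, and let $\theta_*$ be the nonzero coefficient of $\Pi$. In the sector $0\leq\arg\la\leq\sigma$ we have $|\det M|=|\theta_*|e^{-\rho(\la)}+o(1)$, where $\rho(\la)$ is the distance to the boundary of that sector. If $n$ is odd and $\Im\la^n\leq0$, then $|\det M|=|\theta_*|+o(1)$.
\end{enumerate}
\end{lem}

\subsubsection*{The Hardy space}

The space $E^2$ consists of the analytic functions on $\Sigma$ whose $L^2$ norms on the rays from the vertex are uniformly bounded. Equivalently~\cite{Sed}, $E^2=\{(h\circ w)\sqrt{w'}:h\in H^2(\C^+)\}$, where
\[
w(\la)=(\la-Le^{i\sigma/2})^{\pi/\sigma}.
\]
We use standard facts on Hardy spaces~\cite{Gar}. The space $E^2$ is closed in $L^2(\Gamma)$, is a module over $H^\infty(\Sigma)$, and contains every analytic function bounded by $C/|\la|$. The product of two of its members has integral zero over $\Gamma$. The Cauchy integral of $g\in E^2$ equals $g$ in $\Sigma$ and zero outside $\overline\Sigma$.

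By Carleson's embedding theorem, the $L^2$ norm of an $H^2$ function of a half-plane, on any ray or segment in the closed half-plane, is at most an absolute constant times its $H^2$ norm. Consequently, for each $\om\in\cU$, the maps
\begin{equation}\label{eq:bessel}
f\mapsto\int_0^1e_\om(x)f(x)\d x,\qquad\qquad g\mapsto\int_\Gamma\frac{g(\mu)}{\mu-\om\la}\d\mu
\end{equation}
are bounded from $L^2$ and from $L^2(\Gamma)$, respectively, into $E^2$. Indeed, the first function is in $H^2$ of a half-plane containing $\Sigma$. The second is analytic in $\Sigma$, and the Cauchy integral over either ray of $\Gamma$ is in $H^2$ on both sides of the line containing that ray.

\subsubsection*{An auxiliary problem}

For the rest of this section $S$ is semiregular and oriented. Let $\tilde R_\la f$ denote the solution of
\[
(\ell-\la^n)y=f,\qquad B_1y=\dots=B_{n-1}y=A_\la y=0.
\]
Changing this one boundary condition removes both the poles and the growth of the resolvent in $\Sigma$.

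\begin{lem}\label{lem:comp}
For all large $L$ outside a countable set, the following hold.
\begin{enumerate}
\item[(i)] $u_\la$ and $\tilde R_\la$ are well defined and analytic on $\overline\Sigma$, with $\|u_\la\|_\la\leq C$ and $\|\tilde R_\la f\|_\la\leq C|\la|^{1-n}\|f\|_1$.
\item[(ii)] Only finitely many eigenvalues lie outside $\Omega$, and none lies on $\partial\Omega$. For large $\la^n\notin\Omega$ we have $\|R(\la^n)f\|_\la\leq C|\la|^{1-n}\|f\|_1$.
\item[(iii)] $\delta\in H^\infty(\Sigma)$ and $\inf_\Gamma|\delta|>0$. Moreover, $\delta(\la)=0$ exactly when $\la^n$ is an eigenvalue.
\item[(iv)] For $f\in L^2$, the functions $\langle u_\la,f\rangle$ and $\delta(\la)F_\la f$ lie in $E^2$, with norms at most $C\|f\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Obtain $\tilde B^\la$ from $B^\la$ by replacing the last form with $A_\la$, and let $\tilde M$ have columns $\tilde B^\la T_\la e_\om$. We have $A_\la e_1=1$, $A_\la e_\om=0$ for $\om\neq1$, and $A_\la G_\la f=0$. As $L\to\infty$, the numbers $e_\om(1)$ for $\om\in J$ and $e_\om(0)$ for $\om\notin J$ tend to zero uniformly on $\overline\Sigma$. So $\tilde M$ tends uniformly to a constant matrix whose determinant is, up to sign, the nonzero minor in the definition of orientation. For large $L$, therefore, $\tilde M^{-1}$ is bounded and analytic on $\overline\Sigma$. Now $u_\la$ is given by~\eqref{eq:gen} with $f=0$ and $\xi$ the last column of $\tilde M^{-1}$. Likewise, $\tilde R_\la f$ is given by~\eqref{eq:gen} with the coefficients
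\[
\tilde\xi=-\tilde M^{-1}\tilde B^\la T_\la G_\la f.
\]
This proves (i).

The set $\Sigma$ is the part of the sector $0<\arg\la<\sigma$ where $\rho>L\sin(\sigma/2)$. By lemma~\ref{lem:det}, $|\det M|$ is bounded below for large $\la^n\notin\Omega$. Each eigenvalue lies on $\partial\Omega$ for at most one $L$. This proves (ii). Cramer's rule gives $\delta=\det M/\det\tilde M$, and (iii) follows.

The function $\langle u_\la,f\rangle$ is a combination of the $\langle e_\om,f\rangle$ with bounded analytic coefficients, plus an analytic error $O(\|f\|/|\la|)$. So the first claim of (iv) follows from~\eqref{eq:bessel}. In the same way, \eqref{eq:MN} shows that the entries of $\la^{n-1}B^\la T_\la G_\la f$ and of $\la^{n-1}\tilde\xi$ lie in $E^2$, with norms at most $C\|f\|$. By uniqueness in~\eqref{eq:u},
\begin{equation}\label{eq:split}
\frac{i}{2\pi}n\la^{n-1}\big(R(\la^n)-\tilde R_\la\big)f=(F_\la f)\,u_\la.
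\end{equation}
Applying $\la^{-k_n}B_n$, we see that $\delta(\la)F_\la f$ is the last entry of $-\frac{i}{2\pi}n\la^{n-1}(B^\la T_\la G_\la f+M\tilde\xi)$. This gives the second claim.
\end{proof}

By (iii), $\cH$ is a closed subspace of $L^2(\Gamma)$ containing $E^2$. We identify its members with meromorphic functions on $\Sigma$. By (iv), $F:L^2\to\cH$ is bounded. Also
\[
|\langle\cI g,f\rangle|=\Big|\int_\Gamma g(\la)\langle u_\la,f\rangle\d\la\Big|\leq C\|g\|\,\|f\|.
\]
Thus the integral defining $\cI g$ converges unconditionally in $L^2$ for each $g\in L^2(\Gamma)$, the operator $\cI$ is bounded, and $\cI$ annihilates $E^2$.

\subsubsection*{Inversion and range}

\begin{prop}\label{prop:inv}
$\cI Ff=f-Q_0f$ for all $f\in L^2$.
\end{prop}

\begin{proof}
By density we may take $f\in C_c^\infty(0,1)$. We regard $\tilde R_\la$ as a function $\tilde R(z)$ of $z=\la^n\in\overline\Omega$. Since $f$ satisfies every boundary condition and $\ell f\in L^1$,
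\[
R(z)f=-\frac fz+\frac{R(z)\ell f}{z}=-\frac fz+o(1/z),\qquad z\to\infty,\ z\notin\Omega,
\]
by lemma~\ref{lem:comp}(ii). By lemma~\ref{lem:comp}(i), the same holds for $\tilde R(z)f$ in $\overline\Omega$.

Integrate~\eqref{eq:split} over the part of $\Gamma$ where $|\la^n|\leq r$. In the $z$-plane, move the contour for $\tilde R$ through $\Omega$, and that for $R$ through the complement of $\Omega$, to the circle $|z|=r$. For large $r$ the result is
\[
\frac{i}{2\pi}\int_{|z|=r,\ z\in\Omega}\tilde R(z)f\d z+\frac{i}{2\pi}\int_{|z|=r,\ z\notin\Omega}R(z)f\d z-Q_0f,
\]
with both arcs traversed anticlockwise. As $r\to\infty$, this tends to $f-Q_0f$.
\end{proof}

\begin{prop}\label{prop:range}
$F\cI g-g\in E^2$ for all $g\in\cH$.
\end{prop}

\begin{proof}
Fix $\la\in\Sigma$ with $\delta(\la)\neq0$, and let $\mu\in\Gamma$. Then
\[
R(\la^n)u_\mu=\frac{1}{\mu^n-\la^n}\Big(u_\mu-\frac{\mu^{k_n}\delta(\mu)}{\la^{k_n}\delta(\la)}u_\la\Big),
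\]
because the right side satisfies the differential equation and all $n$ boundary conditions. For $0\leq k<n$, put $v_k(\mu)=\mu^{-k}D^ku_\mu(0)$ and
\[
K_k(\la,\mu)=\frac{n\la^{n-1-k}\mu^k}{\mu^n-\la^n}=\sum_{\om\in\cU}\frac{\om^{k+1}}{\mu-\om\la}.
\]
The functional $F_\la$ is bounded on $L^2$, so it passes under the integral defining $\cI g$. Hence
\begin{equation}\label{eq:range}
F_\la\cI g=\frac{i}{2\pi n}\sum_{k=0}^{n-1}\int_\Gamma K_k(\la,\mu)v_k(\mu)g(\mu)\d\mu+\frac{1}{2\pi i\,\delta(\la)}\int_\Gamma K_{k_n}(\la,\mu)\delta(\mu)g(\mu)\d\mu.
\end{equation}
Now $\delta g\in E^2$, and $\om\la\notin\overline\Sigma$ for $\om\neq1$. By Cauchy's formula the last term is $g(\la)$. The $v_k$ are bounded, so the other terms lie in $E^2$ by~\eqref{eq:bessel}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:model}(i),(ii)]
Part (i) has been proved. For $g\in\cH$, the two propositions give $\cI g=\cI F\cI g=(\Id-Q_0)\cI g$, so $\cI g\in H_1$. They also show that the bounded maps induced by $F$ and $\cI$ between $H_1$ and $\cH/E^2$ are mutually inverse. Finally, for $f\in H_1$,
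\[
\|f\|\leq\|\cI\|\dist(Ff,E^2)\leq\|\cI\|\,\|Ff\|\leq C\|f\|.\qedhere
\]
\end{proof}

\section{Integral transform method for IBVP}\label{sec:method}

\begin{proof}[Proof of theorem~\ref{thm:model}(iii)]
Let $\zeta\notin\overline\Omega$, $h\in H_1$ and $f=(S_1-\zeta)^{-1}h$. By~\eqref{eq:aug},
\[
\frac{F_\la h}{\la^n-\zeta}=F_\la f+\frac{P_f(\la)}{\la^n-\zeta}.
\]
The last term is analytic in $\Sigma$ and $O(1/\la)$, so it lies in $E^2$. This is the first claim. For $\phi\in H^\infty(\Omega)$, multiplication by $\phi(\la^n)$ preserves both $\cH$ and $E^2$, so it acts on the quotient with norm at most $\|\phi\|_\infty$. This gives the second.
\end{proof}

\begin{prop}
Let $S$ be semiregular and oriented, with $n$ odd. Then $iS$ generates a strongly continuous semigroup, and for every $f\in L^2$ the solution of $q_t=iSq$, $q(0)=f$ is
\[
q(t)=e^{itS}Q_0f+\int_\Gamma e^{i\la^nt}(F_\la f)\,u_\la\d\la,\qquad t\geq0.
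\]
\end{prop}

\begin{proof}
For odd $n$ we have $\overline\Omega\subset\C^+$. So multiplication by $e^{i\la^nt}$ is a strongly continuous contraction semigroup on $\cH/E^2$. Its Laplace transform is multiplication by $(s-i\la^n)^{-1}$, which corresponds to $(s-iS_1)^{-1}$. It remains to note that $FQ_0f\in E^2$, because $\cI FQ_0f=0$.
\end{proof}

We now relate~\eqref{eq:pair} to the transform pair of~\cite{FS}, whose inverse uses pure exponentials. Let $\ell=D^n$. With $y=R(\la^n)f$, put
\[
F^+_\la f=F_\la f,\qquad F^-_\la f=\frac{ie^{-i\la}}{2\pi}\sum_{k=0}^{n-1}\la^{n-1-k}D^ky(1).
\]
These are the functionals of~\cite{FS}. Indeed, the latter map $f=(S-\la^n)y$ to a polynomial and to $e^{-i\la}$ times a polynomial, respectively~\cite[lemma~3.3]{FS}. Their difference is $\frac1{2\pi}\int_0^1e^{-i\la x}f\d x$, and integration by parts identifies the two polynomials.

Now $T_\la=\Id$. The Cauchy data of $G_\la f$ at $0$ involve only the modes $\om\notin I$, and those at $1$ only the modes $\om\in I$. So the coefficients~\eqref{eq:xi} satisfy
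\begin{equation}\label{eq:modes}
\frac{i}{2\pi}n\la^{n-1}\xi_\om e_\om(x)=\om e^{i\om\la x}F^\pm_{\om\la}f,
\end{equation}
with the upper sign for $\om\in I$ and the lower sign otherwise.

\begin{prop}
Let $\ell=D^n$, and let $S$ be semiregular and oriented. Put $\Gamma^+=\bigcup_{\om\in J}\om\Gamma$ and $\Gamma^-=\bigcup_{\om\notin J}\om\Gamma$. For $f\in H_1$ and $\phi\in H^\infty(\Omega)$,
\begin{gather*}
\|f\|^2\asymp\int_{\Gamma^+}|F^+_\la f|^2\,|\mathrm d\la|+\int_{\Gamma^-}|e^{i\la}F^-_\la f|^2\,|\mathrm d\la|,\\
\phi(S_1)f=\sum_\pm\int_{\Gamma^\pm}e^{i\la x}\phi(\la^n)F^\pm_\la f\d\la,
\end{gather*}
and the last integrals converge unconditionally in $L^2$.
\end{prop}

\begin{proof}
The matrix $M^{-1}$ is bounded on $\Gamma$. Hence \eqref{eq:MN}, \eqref{eq:xi} and~\eqref{eq:bessel} give $\|\la^{n-1}\xi_\om\|_{L^2(\Gamma)}\leq C\|f\|$. With~\eqref{eq:modes} and~\eqref{eq:bessel}, this proves the upper estimate and the convergence. The lower estimate is contained in theorem~\ref{thm:model}(ii). By~\eqref{eq:split},
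\[
(F_\la f)u_\la=\frac{i}{2\pi}n\la^{n-1}\sum_\om(\xi_\om-\tilde\xi_\om)e_\om.
\]
Multiply by $\phi(\la^n)$, pair with $h\in L^2$ and integrate over $\Gamma$. The terms containing $\tilde\xi_\om$ vanish, since $\la^{n-1}\tilde\xi_\om$ and $\langle e_\om,h\rangle$ lie in $E^2$. The others give the stated formula, by~\eqref{eq:modes}.
\end{proof}

\section{Analysis of the transform pair}

\subsection{Existence of a stable representation}

\begin{proof}[Proof of theorem~\ref{thm:crit}, sufficiency]
Consider first an isolated eigenvalue, with Riesz projection $Q$. On a small circle about it, define $(Ff)(z)=\frac{i}{2\pi}R(z)Qf$, and let $\cI$ be integration around the circle. The values of $Ff$ lie in the finite dimensional space $QL^2$, so we may regard $Ff$ as a scalar function on finitely many copies of the circle. Then $\cI F=Q$. The remainder $\frac{i}{2\pi}Qf$ is constant, so \eqref{eq:stable} holds for $\zeta$ outside the circle.

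If $S$ is semiregular, we may assume that it is oriented. Combine these pairs, for the eigenvalues outside $\Omega$, with the pair~\eqref{eq:pair} and $z=\la^n$. By theorem~\ref{thm:model}(i), the combined pair satisfies $\cI F=\Id$. By~\eqref{eq:aug}, on $\Gamma$ the quotient in~\eqref{eq:stable} lies in $E^2$ whenever $\zeta\notin\overline\Omega$. So we may take for $Y$ a distant part of the positive real axis.

Let $S$ be regular. Take small disjoint discs of a fixed radius about the zeros of $\Pi(e^{i\la})$ with large positive real part and, for odd $n$, about the zeros of $\Pi^-(e^{i\la})$ with large negative real part. The main term of~\eqref{eq:det} is $2\pi$-periodic and has positive limits as $\Im\la\to\pm\infty$. So, in the sectors where~\eqref{eq:det} holds, $|\det M|$ is bounded below for large $\la$ outside the discs. Hence the discs account for all but finitely many eigenvalues, and $\la^{n-1}R(\la^n)$ is uniformly bounded on their boundaries.

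Let $Q_1,Q_2,\dots$ be the Riesz projections belonging to the discs, and let $Q_0$ be that for the remaining eigenvalues. The theorem of Mikhailov, Kesel'man and Shkalikov~\cite{Shk} (see also~\cite{Min}) states that the root subspaces of a regular operator form a Riesz basis of subspaces, once asymptotically coincident eigenvalues are grouped in pairs; for odd $n$, almost all eigenvalues are simple and no grouping is needed. Thus $f=\sum Q_jf$ and $\|f\|^2\asymp\sum\|Q_jf\|^2$. On the boundary of the $j$th disc put $z=\la^n$ and
\[
(Ff)(\la)=\frac{i}{2\pi}n\la^{n-1}R(\la^n)Q_jf\in Q_jL^2.
\]
Let $\cI$ be the sum of the integrals around these circles, and treat $Q_0$ as in the first paragraph. Both operators are bounded, and $\cI F=\Id$. Cauchy's theorem gives~\eqref{eq:stable}, with $Y$ a distant part of the positive imaginary axis.
\end{proof}

For necessity we need a lower bound for the resolvent, using a fixed number of test functions on each annulus. Fix $\chi\in C_c^\infty(0,1)$ with $\chi\geq0$ and $\int\chi=1$. For $r>n$ and $1\leq l\leq n$ put
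\[
\chi_l(x)=r\chi(rx-l+1),\qquad\chi_{n+l}(x)=\chi_l(1-x).
\]
Let $f_l=r^{-1/2}\chi_l$ for $1\leq l\leq2n$. Then $\|\chi_l\|_1=1$ and $\|f_l\|=\|\chi\|$.

\begin{lem}\label{lem:lower}
Let $S$ be arbitrary and $r$ large. If $r\leq|\la|\leq2r$ and $\la^n$ is in the resolvent set, then
\[
|\det M(\la)|^{-1/n}\leq C\Big(1+r^n\max_{j,l}|\langle R(\la^n)f_l,f_j\rangle|\Big),
\]
with $C$ independent of $r$ and $\la$.
\end{lem}

\begin{proof}
Let $W$ be the bounded $2n\times n$ matrix with entries $\int\chi_le_\om\d x$. For $l\leq n$,
\[
W_{l\om}=e_\om(0)\,t_\om^{l-1}\int_0^1\chi(x)e^{i\om\la x/r}\d x,\qquad t_\om=e^{i\om\la/r}.
\]
Since $1\leq|\la/r|\leq2$, the $t_\om$ are distinct. The last integral is nonzero, because $e^{i\om\la(x-1/2)/r}$ has positive real part on $[0,1]$. By the Vandermonde determinant and compactness, $|W\xi|\geq c|e_\om(0)\xi_\om|$ for all $\om$. The last $n$ rows give the same bound with $e_\om(1)$. One of $e_\om(0)$ and $e_\om(1)$ equals $1$, so $W$ has a uniformly bounded left inverse. The matrix $\hat W$ with columns $\hat\chi_l(\la)$ is the transpose of $W$ with its columns permuted, so it has a uniformly bounded right inverse.

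Let $Z$ have entries $Z_{jl}=n\la^{n-1}\langle R(\la^n)\chi_l,\chi_j\rangle$. By \eqref{eq:gen}--\eqref{eq:xi},
\[
Z=O(1)-\big(W+O(1/r)\big)M^{-1}\big(N\hat W+O(1/r)\big).
\]
Therefore
\begin{equation}\label{eq:MinvN}
\|M^{-1}N\|\leq C\big(1+\|Z\|+r^{-1}\|M^{-1}\|\big).
\end{equation}

The $2n$ vectors $\bb_\om,\bbeta_\om$ span $\C^n$. Indeed, a row $\eta$ annihilating all of them satisfies $\sum_{k_j=k}\eta_j(b_j,\beta_j)=0$ for each $k$, so $\eta=0$. Each of these vectors is a combination of columns of $M_0$ and $N$ with bounded coefficients. Hence $M_0X+NX'=\Id$ for some uniformly bounded matrices $X$ and $X'$, and
\[
M^{-1}=X+M^{-1}(M_0-M)X+M^{-1}NX'.
\]
Together with~\eqref{eq:MinvN}, this gives $\|M^{-1}\|\leq C(1+\|Z\|)$ for large $r$. Finally, $|\det M|^{-1/n}\leq\|M^{-1}\|$.
\end{proof}

To handle an arbitrary path we use the analytic capacity $\gamma$. A continuum of diameter $d$ has $\gamma\geq d/4$. Tolsa~\cite{Tol} proved the following for compact sets, with absolute constants. First, $\gamma(\bigcup K_j)\leq C\sum\gamma(K_j)$. Second, $K$ supports a positive measure $m$ with $m(K)\geq c\gamma(K)$ and $|\int(z-\zeta)^{-1}\d m(\zeta)|\leq1$ for all $z\notin K$.

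\begin{proof}[Proof of theorem~\ref{thm:crit}, necessity]
Suppose that $\Pi\equiv0$ and that $S$ has a stable spectral representation. For $\zeta\in Y$, equation~\eqref{eq:stable} says that $\cI(z-\zeta)^{-1}F$ is a left inverse of $S-\zeta$. So $\zeta$ is not an eigenvalue, and
\[
R(\zeta)=\cI(z-\zeta)^{-1}F.
\]
For large $r$, choose a compact subpath $Y_r$ of $Y$ which lies in the annulus $r^n\leq|\zeta|\leq(2r)^n$ and joins its boundary circles. Then $\gamma(Y_r)\geq r^n/4$. By lemmata~\ref{lem:det}(i) and~\ref{lem:lower}, there are numbers $a_r\to\infty$ such that $Y_r$ is covered by the $16n^2$ compact sets
\[
\big\{\zeta\in Y_r:\Re\big(\varepsilon\langle R(\zeta)f_l,f_j\rangle\big)\geq a_rr^{-n}\big\},\qquad\varepsilon^4=1,\quad1\leq j,l\leq2n.
\]
By Tolsa's theorems, one of these sets supports a positive measure $m$ of mass at least $cr^n$ such that $\phi(z)=\int(z-\zeta)^{-1}\d m(\zeta)$ is bounded by $1$ off $Y$. For the corresponding $j$ and $l$,
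\[
ca_r\leq\Big|\int\langle R(\zeta)f_l,f_j\rangle\d m(\zeta)\Big|=\big|\langle\cI(\phi(z)Ff_l),f_j\rangle\big|\leq\|\cI\|\,\|F\|\,\|\chi\|^2.
\]
This is impossible for large $r$.
\end{proof}

\subsection{Similarity}

Let $S$ be semiregular and oriented. By lemma~\ref{lem:comp}(iii), the outer factor of $\delta$ is invertible in $H^\infty(\Sigma)$. So $\cH=\Theta^{-1}E^2$, where $\Theta$ is the inner factor. Since $\delta$ is continuous up to $\Gamma$ and does not vanish there,
\[
\Theta=\Theta_0\,e^{i\tau w},\qquad\tau\geq0,
\]
where $\Theta_0$ is the Blaschke product of $\Sigma$ formed from the zeros of $\delta$.

\begin{lem}\label{lem:inner}
The order of a zero $\mu$ of $\delta$ is the algebraic multiplicity of $\mu^n$. If $n\geq3$, then $\tau=0$. If $n=2$, then $\tau$ is determined by the eigenvalues of $S$ and their algebraic multiplicities.
\end{lem}

\begin{proof}
Define $\tilde\Delta(\la)$ in the same way as $\Delta(\la^n)$, with $A_\la$ in place of $B_n$. By lemma~\ref{lem:comp}(i) it has no zeros in $\overline\Sigma$. By Cramer's rule,
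\begin{equation}\label{eq:deltaDelta}
\Delta(\la^n)=\la^{k_n}\delta(\la)\tilde\Delta(\la).
\end{equation}
This proves the first claim, and it gives $|\Delta(\la^n)|\leq C\exp(C|\la|-\tau\Im w)$ in $\Sigma$. Let $n\geq3$, so that $\pi/\sigma\geq2$. If $\tau$ were positive, the nonzero entire function $\Delta(\la^n)$, which has exponential type, would decay faster than every exponential along the ray $\arg\la=\sigma/2$. This is impossible, because the indicator of such a function is finite.

Let $n=2$. Then $\tilde\Delta=B_1y/(2\la)$, where $y=y_1-\la y_2$. The Volterra equation for $y$ gives $D^ky=(-\la)^ke^{-i\la x}(1+O(1/\la))$ for $k=0,1$ and $\Im\la\geq0$. Orientation implies $\beta_1\neq0$, so $\log|\tilde\Delta(it)|=t+O(\log t)$ as $t\to+\infty$. By~\eqref{eq:deltaDelta},
\[
\tau=-\limsup_{t\to\infty}\frac{\log|\delta(it)|}{t}=1-\limsup_{t\to\infty}\frac{\log|\Delta(-t^2)|}{t}.
\]
Since $\Delta$ has order less than $1$, its zeros determine it up to a constant factor.
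\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:sim}]
Let $S$ be semiregular and oriented. Multiplication by $\Theta$ and the change of variable $w$ identify $\cH/E^2$ unitarily with $H^2/\Theta H^2$, and respect multiplication operators. For a zero $\mu$ of $\delta$ of order $m$, the classes of $(\la-\mu)^{-1},\dots,(\la-\mu)^{-m}$ are root vectors of multiplication by $\la^{-n}$. By lemma~\ref{lem:inner}, they span the whole root subspace. If $n\geq3$, then $\Theta$ is a Blaschke product, so these classes span a dense subspace of $\cH/E^2$. In particular, $S$ then has infinitely many eigenvalues.

(i) Similar operators have the same Jordan data. Conversely, let $S$ and $S'$ be semiregular with the same Jordan data. If $n$ is even, reflection is a unitary equivalence, so we may orient both operators. If $n$ is odd, we reflect both if necessary, so as to orient $S$. It has infinitely many eigenvalues in $\C^+$. Then $S'$ needs no further reflection, for otherwise almost all its eigenvalues would lie in $\C^-$.

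Choose the same $L$ for both operators. By lemma~\ref{lem:inner}, they have the same space $\cH$. By theorem~\ref{thm:model}, $S_1^{-1}$ and $(S_1')^{-1}$ are both similar to multiplication by $\la^{-n}$ on $\cH/E^2$. The remaining finite dimensional parts have the same Jordan form. Hence $S$ and $S'$ are similar.

It remains to consider regular operators of odd order. Two of these with the same Jordan data are similar, by the Riesz basis theorem quoted above. A regular operator cannot have the same spectrum as an oriented semiregular one, since by~\eqref{eq:det} it has only finitely many eigenvalues in $\Omega$ when $L$ is large.

(ii) Sarason's theorem~\cite{Sar} states that multiplication by $\phi\in H^\infty$ on $H^2/\Theta H^2$ has norm $\dist(\phi,\Theta H^\infty)$, and that every bounded operator commuting with all these multiplications is one of them. As $\Theta$ is a Blaschke product, the first statement gives the norm estimate. An operator commuting with $S_1^{-1}$ preserves each root subspace, and on that subspace $\phi(S_1)$ is a polynomial in $S_1^{-1}$. By density of the root vectors, the operator commutes with every $\phi(S_1)$, and the second statement applies.
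\end{proof}

\begin{rmk}
The Jordan data do not determine the similarity class of an arbitrary two-point operator. Take $\ell=D^2$ with $y(0)=y(1)$ and $y'(0)+y'(1)+y(0)=0$. Then $\Delta(\la^2)$ is a nonzero multiple of $\la^{-1}\sin\la$, so the Jordan data are those of the Dirichlet operator. But $\Pi\equiv0$, and the existence of a stable representation is invariant under similarity. By theorem~\ref{thm:crit}, the two operators are not similar.
\end{rmk}

\subsection{Smooth data}

Throughout this subsection $\ell=D^n$. Then $M$ has the columns $e_\om(0)\bb_\om(\la)+e_\om(1)\bbeta_\om(\la)$ exactly. So \eqref{eq:det} holds for $M$ itself, with an exponentially small error, once each $\theta(I)$ is replaced by $\theta_\la(I)$. Since $|\theta_\la(\alpha I)|=|\theta_{\alpha\la}(I)|$, whether $\theta_\la(I)$ vanishes identically is unaffected by rotating $I$.

The hypothesis of the next lemma is a weak form of the decay which \cite{FS} derives from well-posedness and uses in the proof of its proposition~2.3.

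\begin{lem}\label{lem:source}
Let $z_m\to\infty$ be points of the resolvent set on a nonreal ray from $0$. Suppose that, for each $f\in C^\infty[0,1]\cap\cD(S)$, the quantities $F^+_\la f$ (for $\Im\la>0$) and $e^{i\la}F^-_\la f$ (for $\Im\la<0$) are bounded on the $n$th roots of the $z_m$. Then either $S$ is Stone regular or, up to reflection, \eqref{eq:degen} holds.
\end{lem}

\begin{proof}
By~\eqref{eq:modes}, $R(z_m)f$ is bounded for each such $f$. The Banach--Steinhaus theorem in a Fr\'echet space gives $\|R(z_m)f\|\leq C\|f\|_{C^k}$ for some $k$. Choose roots $\la_m$ of $z_m$ on one ray. By lemma~\ref{lem:lower}, $|\det M(\la_m)|$ is bounded below by a power of $|\la_m|$. On this ray $\det M=\theta_\la(I)+O(e^{-c|\la|})$, where $I$ consists of $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ consecutive roots. So $\theta_\la(I)\not\equiv0$. For even $n$ this is Stone regularity. For odd $n$, the two sizes are those of $J_0$ and $J$, and reflection exchanges them.
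\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:smooth}]
Number the $B_j$ so that the minor of $\theta_\la(J_0)$ obtained by deleting the last row and the column $\om=1$ is not identically zero. For some $\nu\geq1$, its modulus is at least $c|\la|^{1-\nu}$ for large $\la$. Put
\begin{equation}\label{eq:log}
\Sigma=\{\la:0<\arg\la<\sigma,\ |\la|>L,\ \rho(\la)>\nu\log|\la|\}.
\end{equation}
Up to sign, $\det\tilde M$ differs from this minor by $O(e^{-\rho})$, which is $O(|\la|^{-\nu})$ in $\overline\Sigma$. So, for large $L$, $\tilde M^{-1}$ has polynomial growth in $\overline\Sigma$. Hence so do $\tilde R_\la$ and every $x$-derivative of $u_\la$. Equation~\eqref{eq:split} remains valid, and both $\delta$ and $\delta Ff$ lie in $\cO$.

By~\eqref{eq:degen} and the exact form of~\eqref{eq:det}, $1/\det M$ grows at most polynomially as $\la\to\infty$ with $\la^n\notin\Omega$ or $\dist(\la,\Gamma)\leq1$. So only finitely many eigenvalues lie outside $\Omega$, and we can choose $L$ so that none lies on $\partial\Omega$. Moreover, $R(z)$ outside $\Omega$, the function $1/\delta$ within distance $1$ of $\Gamma$, and the norm of $F_\la$ on $\Gamma$ all have polynomial growth. By the Phragm\'en--Lindel\"of principle,
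\begin{equation}\label{eq:PL}
\text{a member of $\cO$ which decays rapidly on $\Gamma$ belongs to $\cO_0$.}
\end{equation}
Write $\cD_\infty=\bigcap_m\cD(S^m)$.

\emph{Step 1.} Let $g\in\delta^{-1}\cO_0$. It decays rapidly on $\Gamma$, so $\cI g$ converges in $C^\infty[0,1]$ and $\ell\,\cI g=\cI(\la^ng)$. The forms $B_j$ with $j<n$ vanish on $\cI g$, and $B_n\cI g=\int_\Gamma\la^{k_n}\delta g\d\la=0$ by Cauchy's theorem. Iterating, we find that $\cI g\in\cD_\infty$. Cauchy's theorem also shows that $\cI$ annihilates every member of $\cO$ which decays in $\Sigma$ at a sufficiently high polynomial rate.

Equation~\eqref{eq:range} still holds. It expresses $F\cI g-g$ as a sum of Cauchy integrals with integrable densities. So this function is analytic in $\Sigma$, and bounded at distance at least $1$ from $\Gamma$. It also lies in $\delta^{-1}\cO$, which controls it near $\Gamma$. Hence $F\cI g-g\in\cO$.

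\emph{Step 2.} Let $f\in\cD_\infty$. Iterating~\eqref{eq:aug} gives, for every $m$,
\[
F_\la f+\sum_{j=0}^{m-1}\la^{-n(j+1)}P_{S^jf}(\la)=\la^{-nm}F_\la(S^mf).
\]
By the Borel--Ritt theorem, there is $h\in\cO$ with the asymptotic expansion $\sum_{j\geq0}\la^{-n(j+1)}P_{S^jf}(\la)$ in $\overline\Sigma$. Put $g_f=Ff+h$. Then $g_f-\la^{-nm}F(S^mf)$ lies in $\cO$ and is $O(\la^{-nm-1})$, for every $m$. So $g_f$ decays rapidly on $\Gamma$, and $\delta g_f\in\cO_0$ by~\eqref{eq:PL}. For large $m$, equation~\eqref{eq:split} and Cauchy's theorem give
\[
\cI g_f=\cI\big(\la^{-nm}F(S^mf)\big)=\frac{i}{2\pi}\int_{\partial\Omega}z^{-m}R(z)S^mf\d z=f-Q_0f.
\]
For the last equality we close the contour outside $\Omega$, and read off the residues from
\[
z^{-m}R(z)S^mf=R(z)f+\sum_{j=0}^{m-1}z^{-j-1}S^jf.
\]
Thus the image of $\cI$ contains $H_1\cap\cD_\infty$.

\emph{Step 3.} Let $g\in\delta^{-1}\cO_0$ and $f=\cI g$. By step~1, $g-g_f\in\cO$, and so $g-g_f\in\cO_0$ by~\eqref{eq:PL}. Hence $f=\cI g_f=f-Q_0f$, that is, $f\in H_1$. If $f=0$, then $g\in\cO$ by step~1, and $g\in\cO_0$ by~\eqref{eq:PL}. So the induced map is a bijection.
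\end{proof}

\section{Conclusion}

The number of terms in Birkhoff's polynomial decides which spectral theorem a two-point operator obeys. With two or more terms there is a Riesz basis with parentheses. With one term, and apart from a finite dimensional summand, the augmented eigenfunctions identify the operator with multiplication by $\la^n$ on $\cH/E^2$. Passing to the quotient is what removes the remainder. The space $\cH$ is determined by the eigenvalues, so the contour carries no similarity invariant beyond the Jordan data. If the polynomial vanishes, no stable spectral representation exists, whatever the transforms.

In this last case the problem may still be solvable for smooth compatible data, as problem~B shows, and theorem~\ref{thm:smooth} then provides a model. That theorem is proved only for $\ell=D^n$, and we give no classification up to similarity when $\Pi\equiv0$.

\end{document}
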